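\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\E{\mathbb E}
\def\CC{\mathcal C}\def\CH{\mathcal H}\def\CO{\mathcal O}\def\CP{\mathcal P}
\def\CR{\mathcal R}\def\CV{\mathcal V}\def\one{\mathbf 1}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}\DeclareMathOperator{\dist}{dist}

\title[Imaginary potentials with degenerate critical points]{Schr\"odinger operators with imaginary potential: degenerate critical points and existence of eigenvalues}
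\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the leftmost eigenvalues of $P=-h^2\Delta+iV$ as $h\to0$. Arnaiz, Bony and Michel expressed them through model operators attached to non-degenerate homogeneous critical points, and left open whether these models have any eigenvalue. We remove the non-degeneracy assumption: for a smooth potential of finite type, it suffices that the leading forms of highest degree have no invariant direction. We also allow boundary critical points, and obtain complete expansions in the smooth interior case. We then show that the model has infinitely many eigenvalues for every even potential, and for every smooth non-degenerate one, except possibly for some polynomials of odd degree smaller than the dimension. In the plane, we find all the forms whose model has compact resolvent and empty spectrum.
\end{abstract}

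\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The operator $P=-h^2\Delta+iV(x)$ governs each Fourier mode of a passive scalar carried by a parallel shear flow with profile $V$. The real part of its leftmost eigenvalue is the long time decay rate of that mode. Lower bounds on this rate are the subject of the theory of enhanced dissipation \cite{BCZ,ABN,CZG}. Asymptotic formulas are harder to obtain, since $P$ is far from normal. They are known when $V$ has no critical point \cite{AHe,AGH} and when $V$ is a Morse function \cite{Hen}; see also \cite{HPS,Ma} for more general operators with a quadratic approximation. Some eigenvalues generated by degenerate extrema are computed in \cite{SS}.

Arnaiz, Bony and Michel \cite{ABM} recently treated potentials which behave, near each critical point $c$, like a homogeneous function $\CV_c$ with $\nabla\CV_c\neq0$ outside the origin. Their main theorem identifies the leftmost eigenvalues of $P$, after rescaling, with those of the models $-\Delta+i\CV_c$ of highest degree. Two problems remain. First, the condition on $\nabla\CV_c$ excludes forms as simple as $x_1^2x_2^2$ or $x_1x_2x_3$, as well as curves of critical points. Second, the theorem produces an eigenvalue of $P$ only if some model has one. This is not automatic, as the Airy operator $-\partial_x^2+ix$ has empty spectrum. The existence of eigenvalues is established in \cite{ABM} when $\CV_c$ has a sign or is built from one-dimensional monomials, and is left open in general. We address both problems.

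\subsection{Framework and main result}

Let $X$ be the torus $\T^d=\R^d/2\pi\Z^d$ or a bounded connected Lipschitz open subset of $\R^d$. Let $V$ be continuous near $\overline X$. The main case is that of a real $V$, but we only require $\im V\le0$ in $X$. We define
\[
P=-h^2\Delta+iV(x)
\]
by its form on $H^1(X)$ (torus, Neumann condition) or on $H^1_0(X)$ (Dirichlet condition). It is maximal accretive with compact resolvent, and
\begin{equation}\label{accr}
h^2\|\nabla u\|^2\le\re\<Pu,u\>,\qquad u\in D(P).
\end{equation}
Eigenvalues are always counted with their algebraic multiplicity.

\begin{definition}\sl
Let $k$ be an integer and $1\le k\le a$. A \emph{profile of type $(a,k)$} is a function $\CV$ on $\R^d$, positively homogeneous of degree $a$ and $C^k$ outside $0$, such that
\begin{equation}\label{prof}
\sum_{1\le|\gamma|\le k}|\partial^\gamma\CV(x)|>0\quad\text{for all }x\neq0 .
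\end{equation}
A point $c\in\overline X$ is \emph{of type $(a,k)$} if $V$ is $C^k$ in a punctured neighborhood of $c$ and, for some profile $\CV_c$ of that type,
\begin{equation}\label{type}
\partial^\gamma\big(V(c+x)-V(c)-\CV_c(x)\big)=o(|x|^{a-|\gamma|})\quad\text{as }x\to0,\qquad|\gamma|\le k .
\end{equation}
\end{definition}

We say that $X$ has a tangent cone at $c\in\partial X$ if, in orthonormal coordinates centered at $c$, it is locally given by $x_d>\phi(x')$, where $\phi$ is Lipschitz and $\phi(sx')/s\to\phi_c(x')$ as $s\downarrow0$. We then set $\Gamma_c=\{x_d>\phi_c(x')\}$. This holds if $X$ is $C^1$ or convex. For $c\in X$, we set $\Gamma_c=\R^d$.

\begin{assumption}[Finite type]\sl\label{H}
Let $E\in\R$ and $\alpha>1$. There is a finite, possibly empty, set $\CC\subset\overline X\cap V^{-1}(E)$ such that

$i)$ each $c\in\CC$ is of type $(\alpha,k)$ for some $k<\alpha$, and $X$ has a tangent cone at $c$ if $c\in\partial X$;

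$ii)$ each other point of $\overline X\cap V^{-1}(E)$ is of type $(a,k)$ for some $k\le a<\alpha$.
\end{assumption}

After extending $V$ across $\partial X$, the hypothesis of \cite{ABM} is the special case where $V$ is real, $k=1$ at every point, and no critical point lies on $\partial X$ if $d\ge2$.

\begin{remark}\sl\label{smooth}
Let $V$ be smooth, and suppose that $V-E$ vanishes to order at most $\alpha$ at every point, where $\alpha\ge2$ is an integer. A point of order $m$ is of type $(m,m)$, so the points of order $m<\alpha$ satisfy $ii)$ whatever their structure. At a point of order $\alpha$, the profile $\CV_c$ is a form of degree $\alpha$. For $|\gamma|=\alpha-1$ and $e\in\R^d$, we have $\partial^\gamma\CV_c(e)=\partial^\gamma\partial_e\CV_c$. Hence $c$ is of type $(\alpha,\alpha-1)$ if and only if
\begin{equation}\label{noinv}
\partial_e\CV_c\not\equiv0\quad\text{for all }e\in\R^d\setminus\{0\}.
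\end{equation}
If all the points of order $\alpha$ satisfy \eqref{noinv}, they form a compact discrete set, hence a finite one. If \eqref{noinv} fails, $-\Delta+i\CV_c$ commutes with a group of translations of $\R^d$ and cannot have compact resolvent. Thus, for interior points, $i)$ is the exact condition for the model to have compact resolvent.
\end{remark}

As in \cite{ABM}, we put $\beta=2/(\alpha+2)$ and $\sigma=\alpha\beta=2-2\beta$. For $c\in\CC$, the model operator is $\CP_c=-\Delta+i\CV_c$ on $L^2(\Gamma_c)$, with the boundary condition of $P$. Precisely, a function $u\in H^1_0(\Gamma_c)$ (resp.\ $H^1(\Gamma_c)$) is in its domain, and $\CP_cu=f\in L^2$, when
\begin{equation}\label{weak}
\int_{\Gamma_c}\big(\nabla u\cdot\nabla\varphi+i\CV_cu\varphi\big)=\int_{\Gamma_c}f\varphi
\end{equation}
for all $\varphi\in C_0^\infty(\Gamma_c)$ (resp.\ $C_0^\infty(\overline{\Gamma_c})$). Let $\CR$ be the space of functions $u$ with $\<x\>^Nu\in L^2$ for all $N$.

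\begin{proposition}\sl\label{model}
The operator $\CP_c$ is maximal accretive and has compact resolvent. Its spectrum $\Lambda_c$ lies in $\{\re z>0\}$ and is finite in each half-plane $\{\re z\le M\}$. If $u\in D(\CP_c)$ and $(\CP_c-z)u\in\CR$ for some $z\in\C$, then $u,\nabla u\in\CR$.
\end{proposition}

Let $\Lambda$ be the union of the $\Lambda_c$, $c\in\CC$, where multiplicities add up.

\begin{theorem}[Asymptotics of eigenvalues]\sl\label{main}
Under Assumption \ref{H}, there is $\varepsilon>0$ with the following property. Let $M>0$ with $M\notin\re\Lambda$, let $\mu_1,\dots,\mu_J$ be the elements of $\Lambda$ with real part less than $M$, and let $\Omega=\{\re z\le Mh^\sigma,\ |\im z-E|\le\varepsilon\}$. For $h$ small, $P$ has exactly $J$ eigenvalues in $\Omega$, and they can be labelled so that
\begin{equation}\label{asym}
\lambda_j=iE+h^\sigma\mu_j+o(h^\sigma).
\end{equation}
For every $\delta>0$, we have $\|(P-z)^{-1}\|\le C_\delta h^{-\sigma}$ for $h$ small and $z\in\Omega$ with $\dist(z,iE+h^\sigma\Lambda)\ge\delta h^\sigma$. For $\zeta\notin\Lambda$,
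\begin{equation}\label{norm}
h^\sigma\|(P-iE-h^\sigma\zeta)^{-1}\|\longrightarrow\max_{c\in\CC}\|(\CP_c-\zeta)^{-1}\|,
\end{equation}
with $\max\emptyset=0$. Suppose in addition that $\CC\subset X$.

$a)$ If $V(c+x)-E-\CV_c(x)=\CO(|x|^{\alpha+\nu})$ for some $\nu>0$ and all $c\in\CC$, the remainder in \eqref{asym} is $\CO(h^{\sigma+\beta\nu/n_j})$, where $n_j$ is the size of the largest Jordan block of $\mu_j$.

$b)$ If $V$ is smooth near $\CC$, then $\lambda_j\sim iE+h^\sigma\big(\mu_j+\sum_{l\ge1}\mu_{j,l}h^{l\beta/p}\big)$ for some integer $p\ge1$, some coefficients $\mu_{j,l}$ and a suitable labelling.
\end{theorem}

This contains the main theorem of \cite{ABM}. Parts $a)$ and $b)$ answer the questions on the remainder raised there. The proof in \cite{ABM} extends the method of Coti Zelati--Gallay \cite{CZG} and rests on normal forms for the level sets of $V$. We keep the use of a Poincar\'e inequality but avoid the level sets, by comparing $V$ with polynomials on small cells in the spirit of Fefferman \cite{Fe}. Conditions on derivatives like \eqref{prof} are classical in compactness criteria for smooth potentials; see \cite{HN} and \cite[Section 5]{AGH}. The passage from compactness to norm resolvent convergence is close to \cite{BST}.

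\subsection{Spectrum of the model operator}

In this part, $\CV$ is a real profile of type $(\alpha,k)$ with $k<\alpha$, and $\CP=-\Delta+i\CV$ acts on $L^2(\R^d)$. The models of \cite{ABM} are those with $k=1$. If $k=1$ and $\CV$ is smooth outside $0$, we set
\[
a_0(\CV)=\lim_{R\to\infty}\int\chi(x/R)e^{-i\CV(x)}dx .
\]
Here and below, $\chi\in C_0^\infty(B(0,2);[0,1])$ is radial and equal to $1$ on $B(0,1)$. The limit exists by non-stationary phase.

\begin{theorem}[Existence of eigenvalues]\sl\label{exist}
The operator $\CP$ has infinitely many eigenvalues in each of the following cases:

$i)$ $\CV$ is even;

$ii)$ $k=1$ and $d<\alpha$;

$iii)$ $k=1$, and $\CV$ is smooth outside $0$ and is not a polynomial;

$iv)$ $k=1$, $\CV$ is a polynomial, and either $d=\alpha$ or $a_0(\CV)\neq0$.

\noindent Moreover, if $k=1$ and $\CV$ is smooth outside $0$, the spectrum of $\CP$ is either empty or infinite.
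\end{theorem}

For smooth potentials $V$ and interior points, this settles the question of \cite{ABM} when $d\le3$, and in every dimension when $\alpha$ is even. It also settles it for all the one-dimensional models on $\R$. It does not settle it completely. Among the profiles with $k=1$ which are smooth outside $0$, we cannot decide the case of a polynomial of odd degree $\alpha<d$ with $a_0(\CV)=0$. Non-smooth profiles are only covered by $i)$ and $ii)$.

For $k>1$, the spectrum can be empty. In the plane, \eqref{noinv} means that $\CV$ is not a multiple of a power of a linear form, and we have a complete answer.

\begin{theorem}\sl\label{plane}
Let $\CV$ be a real form of degree $\alpha\ge2$ on $\R^2$ satisfying \eqref{noinv}. If $\alpha$ is odd and $\CV=\ell_1^{\alpha-1}\ell_2$ for some real linear forms $\ell_1,\ell_2$, the spectrum of $\CP$ is empty. Otherwise, it is infinite.
\end{theorem}

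Odd monomials on the line are studied by ODE methods in \cite{Sib,Sh,Ra}. Almog--Helffer \cite{AH} obtain eigenvalues for several operators in higher dimension by combining Schatten class properties with resolvent bounds on rays. We use instead the trace of $e^{-t\CP}$ and Lidskii's theorem, a method known from nonlinear eigenvalue problems \cite{CHL,Ro}. Case $i)$ is a fixed point computation of Lefschetz type. The use of a heat coefficient with a definite sign in $iii)$ is inspired by the proofs of existence of scattering resonances in \cite{SBZ,SZ}.

\begin{example}\rm
Let $V=\sin x_1\sin^3x_2$ on $\T^2$. The lines $x_2\in\pi\Z$ consist of critical points, so \cite{ABM} does not apply. Assumption \ref{H} holds with $E=0$, $\alpha=4$ and the profiles $\pm x_1x_2^3$. Each of the infinitely many eigenvalues $\mu$ of $-\Delta+ix_1x_2^3$ yields four eigenvalues $h^{4/3}(\mu+o(1))$ of $P$.
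\end{example}

\subsection{Application to time evolution}

\begin{corollary}\sl\label{evol}
Suppose that Assumption \ref{H} holds for all $E\in\R$ with the same $\alpha$. Let $\mu_0\in\,]0,+\infty]$ be the infimum of $\re\Lambda$ over all energies. Then $h^{-\sigma}\inf\re\Sp P\to\mu_0$ and, for $0<\mu<\mu_0$ and $h$ small,
\begin{equation}\label{decay}
\|e^{-tP}\|\le C_\mu e^{-\mu h^\sigma t},\qquad t\ge0 .
\end{equation}
If one of the interior models has infinite spectrum by Theorem \ref{exist} or \ref{plane}, then $\mu_0<\infty$ and \eqref{decay} fails for every $\mu>\mu_0$.
\end{corollary}

\begin{proof}
By \eqref{prof} and \eqref{type}, every point of the compact set $\overline X\cap V^{-1}(\R)$ has a punctured neighborhood where some derivative of $V$ of order between $1$ and $k<\alpha$ is non-zero at each point. So only finitely many models occur, and $\mu_0>0$. For $|\im z|\ge\sup|V|+1$, we have $\|(P-z)^{-1}\|\le1$. We cover the remaining values of $\im z$ by finitely many intervals given by Theorem \ref{main}. This gives the limit, and the bound $\|(h^{-\sigma}P-\zeta)^{-1}\|\le K$ for $\re\zeta\le\mu$, uniformly in $h$. For a maximal accretive operator $A$, a bound $\|(A-\zeta)^{-1}\|\le K$ on $\re\zeta\le\mu$ implies $\|e^{-tA}\|\le C(\mu,K)e^{-\mu t}$ by \cite[Theorem 1.4]{HS}. This is \eqref{decay}. The last assertion follows by applying $e^{-tP}$ to an eigenfunction.
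\end{proof}

\begin{example}\rm
Let $V=\sin x_1\sin^2x_2$ on $\T^2$. Here $\alpha=3$ and all the profiles of degree $3$ are $\pm x_1x_2^2$. By \eqref{norm}, $h^{6/5}\|P^{-1}\|$ has a finite positive limit. By Theorem \ref{plane}, however, $h^{-6/5}\inf\re\Sp P\to+\infty$. The spectral gap is therefore of a larger order than the one suggested by the resolvent.
\end{example}

\section{Asymptotics of the eigenvalues}

\subsection{A local estimate}

Let $Y$ be $X$ or one of the cones $\Gamma_c$. There is $C_0$ such that, for all small $r>0$, $Y$ is covered by open sets $\omega\subset Y$, called \emph{cells of size $r$}, with the following properties. Each point lies in at most $C_0$ cells. Each cell contains a ball of radius $r$, has diameter at most $C_0r$, and satisfies
\[
\|u-u_\omega\|_\omega\le C_0r\|\nabla u\|_\omega ,
\]
where $u_\omega$ is the mean of $u$ and $\|\cdot\|_\omega$ is the $L^2(\omega)$ norm. It suffices to take cubes and, near $\partial Y$, images of cubes under bi-Lipschitz maps which straighten the boundary.

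\begin{lemma}\sl\label{cell}
There is $\varepsilon_0=\varepsilon_0(d,\alpha)>0$ with the following property. Let $\omega$ be a cell of size $r$, let $B\subset\omega$ be a ball of radius $\theta r$, and let $W\in L^\infty(B)$. Suppose that some polynomial $q$ of degree at most $\alpha$ satisfies
\begin{equation}\label{good}
\sup_B|W-q|\le\varepsilon_0\sup_B|q|\qquad\text{and}\qquad\sup_B|q|\ge h^2r^{-2}.
\end{equation}
If $u\in H^1(\omega)$ and $(-h^2\Delta+iW)u=f$ in $B$, then
\[
\|u\|_\omega\le C\big(r\|\nabla u\|_\omega+r^2h^{-2}\|f\|_B\big),
\]
where $C$ depends only on $d,\alpha,\theta$ and $C_0$.
\end{lemma}

\begin{proof}
Let $A=\sup_B|q|$ and $\varphi=\chi_B\overline q/A$, where $\chi_B$ is $\chi$ transported from $B(0,2)$ to $B$. All norms on polynomials of degree at most $\alpha$ are equivalent. Hence $|\nabla\varphi|\le C/r$ and $\int\chi_B|q|^2\ge2\varepsilon_0A^2|B|$ for some $\varepsilon_0\in\,]0,1[$, which we now fix. Then $|\int W\varphi|\ge\varepsilon_0A|B|$ and $|W|\le2A$. Testing the equation against $\varphi$ gives
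\[
iu_\omega\int W\varphi=\int f\varphi-h^2\int\nabla u\cdot\nabla\varphi-i\int W(u-u_\omega)\varphi .
\]
Therefore
\[
r^{d/2}|u_\omega|\le C\big(A^{-1}\|f\|_B+h^2(rA)^{-1}\|\nabla u\|_\omega+r\|\nabla u\|_\omega\big).
\]
We conclude by $A\ge h^2r^{-2}$ and the Poincar\'e inequality.
\end{proof}

\begin{lemma}\sl\label{taylor}
Let $c$ be of type $(a,k)$ with $a\le\alpha$. There are $L\ge2$ and $\varrho_c,c_1>0$ with the following property. Let $B=B(y,s)$ with $Ls\le|y-c|\le\varrho_c$, let $\lambda\in\R$, and let $q$ be the Taylor polynomial of order $k$ of $W=V-\lambda$ at $y$. Then the first inequality of \eqref{good} holds and
\[
\sup_B|q|\ge c_1s^k|y-c|^{a-k}.
\]
If $V$ is itself a profile and $c=0$, one can take $\varrho_c=\infty$.
\end{lemma}

\begin{proof}
Let $\varrho=|y-c|$. By \eqref{prof}, \eqref{type} and homogeneity, $\sum_{1\le|\gamma|\le k}\varrho^{|\gamma|}|\partial^\gamma V(y)|\gtrsim\varrho^a$ for $\varrho$ small. By equivalence of norms,
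\[
\sup_B|q|\gtrsim\sum_{1\le|\gamma|\le k}s^{|\gamma|}|\partial^\gamma V(y)|\gtrsim(s/\varrho)^k\varrho^a ,
\]
with constants independent of $L$. On the other hand, $\sup_B|W-q|$ is at most $Cs^k$ times the oscillation on $B$ of the derivatives of order $k$ of $V$. The derivatives of order $k$ of $\CV_c$ are homogeneous and uniformly continuous on annuli. So, by \eqref{type}, this oscillation is $\varrho^{a-k}(o_{L\to\infty}(1)+o_{\varrho\to0}(1))$. The second error is absent for a profile.
\end{proof}

\subsection{Concentration near the most degenerate points}

Let $U_R=\bigcup_{c\in\CC}B(c,Rh^\beta)$.

\begin{proposition}\sl\label{conc}
There is $\varepsilon>0$ with the following property. For every $\delta>0$, there are $R,K>0$ such that
\begin{equation}\label{concest}
\|u\|_{X\setminus U_R}\le\delta\big(h^\beta\|\nabla u\|+h^{-\sigma}\|(P-i\lambda)u\|\big)
\end{equation}
for $h$ small, $u\in D(P)$ and $\lambda\in[E-\varepsilon,E+\varepsilon]$. If moreover $|\lambda-E|\ge Kh^\sigma$, the left hand side can be replaced by $\|u\|$.
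\end{proposition}

\begin{proof}
Cover $\overline X\cap V^{-1}(E)$ by finitely many balls $B(c,\varrho_c/2)$ from Lemma \ref{taylor}, and let $L$ be the largest of the corresponding constants. Choose $\varepsilon$ so that $|V-E|\ge2\varepsilon$ on the rest of $\overline X$. We use cells of size $r=sh^\beta$ with $0<s\le1$, so that $h^2r^{-2}=s^{-2}h^\sigma$. We check \eqref{good} for $W=V-\lambda$, with $\theta=1/(2L)$.

If $\omega$ meets none of the balls, then $|V-\lambda|\ge\varepsilon$ on $\omega$. By uniform continuity, a constant $q$ satisfies \eqref{good} for $h$ small.

Suppose that $\omega$ meets $B(c,\varrho_c/2)$, with $c$ of type $(a,k)$. Since $\omega$ contains a ball of radius $r$, there is $y$ with $B(y,r/2)\subset\omega$ and $|y-c|\ge r/2$. Lemma \ref{taylor} applies to $B=B(y,\theta r)$ and gives $\sup_B|q|\gtrsim r^k|y-c|^{a-k}$. If $c\notin\CC$, this is $\gtrsim s^ah^{a\beta}$, which exceeds $s^{-2}h^\sigma$ for $h$ small because $a<\alpha$. If $c\in\CC$ and $\omega\not\subset U_R$, it is $\gtrsim s^k(R-C_0)^{\alpha-k}h^\sigma$, which exceeds $s^{-2}h^\sigma$ for $R$ large because $k<\alpha$.

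Thus Lemma \ref{cell} applies to every cell not contained in $U_R$. Summing the squares of the estimates gives \eqref{concest} with $Cs$ in place of $\delta$, where $C$ is independent of $s$. We choose $s$, then $R$. Finally, $|V-E|\le C_Rh^\sigma$ on $U_R$. If $|\lambda-E|\ge Kh^\sigma$ with $K$ large, the constant $q=E-\lambda$ satisfies \eqref{good} on the remaining cells.
\end{proof}

\subsection{Convergence of the resolvent}

We prove here Theorem \ref{main}, except for $a)$ and $b)$. Proposition \ref{model} is proved independently in Section \ref{smodel}. Let $A_h=h^{-\sigma}(P-iE)$. Fix small disjoint balls $B_c$ centered at the points $c\in\CC$, and let $\CH=L^2(X)\oplus\bigoplus_{c\in\CC}L^2(\R^d)$. We define an isometry $J_h:L^2(X)\to\CH$ whose components are
\[
\one_{X\setminus\bigcup B_c}u\qquad\text{and}\qquad h^{d\beta/2}(\one_{X\cap B_c}u)(c+h^\beta x),\quad c\in\CC .
\]
Extending functions on $\Gamma_c$ by zero, we set
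\[
S_h=J_h(A_h+1)^{-1}J_h^*,\qquad S=0\oplus\bigoplus_{c\in\CC}(\CP_c+1)^{-1}\one_{\Gamma_c}.
\]

\begin{lemma}\sl
We have $\|S_h-S\|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Since $S$ is compact, it is enough to show the following: if $h=h_n\to0$ and $f_n\rightharpoonup f$ in $\CH$, then $S_hf_n\to Sf$ strongly along a subsequence. Let $u_n=(A_h+1)^{-1}J_h^*f_n$. By \eqref{accr}, $\|u_n\|$, $h^\beta\|\nabla u_n\|$ and $\|A_hu_n\|$ are bounded. By \eqref{concest} with $\lambda=E$, the first component of $J_hu_n$ tends to $0$, and its component $w_n$ at $c\in\CC$ satisfies
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\|w_n\|_{\{|x|>R\}}=0 .
\end{equation}
Let $X_n=h^{-\beta}(X-c)$. If $c\in\partial X$, then, in any fixed ball and for $n$ large, $X_n$ is the epigraph of $\phi_n=h^{-\beta}\phi(h^\beta\cdot)$. These functions are uniformly Lipschitz and converge locally uniformly to $\phi_c$. In that case we extend $w_n|_{X_n}$ by zero for the Dirichlet condition, and by the reflection $x_d\mapsto2\phi_n(x')-x_d$ for the Neumann condition. In all cases we obtain functions $\widetilde w_n$ whose $H^1(B(0,R))$ norms are bounded, for $n$ large, by a constant independent of $R$.

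Along a subsequence, $\widetilde w_n\to\widetilde w\in H^1(\R^d)$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $\one_{X_n}\to\one_{\Gamma_c}$ almost everywhere, \eqref{tight} gives $w_n\to w=\one_{\Gamma_c}\widetilde w$ in $L^2(\R^d)$. In the Dirichlet case, $\widetilde w$ vanishes outside $\Gamma_c$, so $w\in H^1_0(\Gamma_c)$. Any test function $\varphi$ of \eqref{weak} is admissible for the rescaled problem when $n$ is large, so
\[
\int_{X_n}\big(\nabla w_n\cdot\nabla\varphi+(iV_h+1)w_n\varphi\big)=\int_{X_n}f_{n,c}\,\varphi,\qquad V_h(x)=h^{-\sigma}\big(V(c+h^\beta x)-E\big).
\]
By \eqref{type}, $V_h\to\CV_c$ locally uniformly. In the limit, $(\CP_c+1)w=\one_{\Gamma_c}f_c$.
\end{proof}

The operator $1-(\zeta+1)S$ is invertible exactly when $\zeta\notin\Lambda$. Hence, in norm and uniformly on compact subsets of $\C\setminus\Lambda$,
\begin{equation}\label{conv}
J_h(A_h-\zeta)^{-1}J_h^*=S_h\big(1-(\zeta+1)S_h\big)^{-1}\longrightarrow0\oplus\bigoplus_{c\in\CC}(\CP_c-\zeta)^{-1}\one_{\Gamma_c}.
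\end{equation}
This gives \eqref{norm}. Integrating \eqref{conv} on small circles shows that the Riesz projectors converge in norm, so their ranks agree for $h$ small. This proves the assertions of the theorem in the region $-1\le\re\zeta\le M$, $|\im\zeta|\le K$, for any large $K$, where $z=iE+h^\sigma\zeta$.

For $\re\zeta\le-1$, accretivity gives $\|(A_h-\zeta)^{-1}\|\le1$. It remains to consider $-1\le\re\zeta\le M$ and $K\le|\im\zeta|\le\varepsilon h^{-\sigma}$. Let $f=(A_h-\zeta)u$. By \eqref{accr}, $h^{2\beta}\|\nabla u\|^2\le\|f\|\|u\|+M\|u\|^2$. The last part of Proposition \ref{conc}, with $\lambda=\im z$, gives $\|u\|\le C_M\delta(\|u\|+\|f\|)$. For $\delta$ small and $K$ large accordingly, we get $\|u\|\le\|f\|$. So there is no eigenvalue in this region, and the resolvent bound holds there.

\subsection{Expansion of the remainder}

Assume that $\CC\subset X$, and fix $\mu\in\Lambda$. In this part, let $\CP=\bigoplus_c\CP_c$. Let $\Pi$ be its Riesz projector at $\mu$, $G=\ran\Pi$ and $M_0=\CP|_G$. Let $\Pi_h$ be the Riesz projector of $A_h$ for a small disc around $\mu$. By Proposition \ref{model}, $G\subset\CR$ and the inverse of $\CP-\mu$ on $\ker\Pi$ preserves $\CR\cap\ker\Pi$.

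Choose $\chi_c\in C_0^\infty(X\cap B_c)$ equal to $1$ near $c$, and set $I_hw=\sum_ch^{-d\beta/2}\chi_c\,w_c((\cdot-c)/h^\beta)$. For $w\in D(\CP)$ with $w,\nabla w\in\CR$, we have $J_hI_hw\to w$ and
\begin{equation}\label{quasi}
A_hI_hw=I_h\big(\CP w+i(V_h-\CV_c)w\big)+\CO(h^\infty),
\end{equation}
where the multiplication is componentwise.

Suppose that $Y_h$ is a polynomial in $h^\beta$ with constant term the inclusion of $G$, whose coefficients map $G$ to such functions $w$. Suppose also that $A_hI_hY_h=I_hY_hM_h+\CO(h^\kappa)$ for some endomorphism $M_h$ of $G$. By the convergence of the projectors, $\|\Pi_hI_hY_hw\|\to\|w\|$ on $G$. So $\Pi_hI_hY_h$ is an isomorphism from $G$ onto $\ran\Pi_h$ with uniformly bounded inverse, and
\begin{equation}\label{simil}
A_h|_{\ran\Pi_h}\text{ is similar to }M_h+\CO(h^\kappa).
\end{equation}

In case $a)$, $V_h-\CV_c=\CO(h^{\beta\nu}|x|^{\alpha+\nu})$. So \eqref{simil} holds with $M_h=M_0$ and $\kappa=\beta\nu$. Near $\mu$, $\|(M_0-\zeta)^{-1}\|\le C|\zeta-\mu|^{-n}$, where $n$ is the size of the largest Jordan block. This gives $a)$.

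In case $b)$, Taylor's formula gives $i(V_h-\CV_c)=\sum_{j=1}^Nh^{j\beta}W_j+\CO(h^{(N+1)\beta}|x|^{\alpha+N+1})$ with polynomials $W_j$. Let $Y_0$ be the inclusion of $G$. For $j\ge1$, define recursively
\begin{gather*}
\Phi_j=\sum_{l=1}^jW_lY_{j-l}-\sum_{l=1}^{j-1}Y_{j-l}M_l,\qquad M_j=\Pi\Phi_j,\\
Y_j=-\sum_{l\ge0}(\CP-\mu)^{-l-1}(1-\Pi)\Phi_j(M_0-\mu)^l .
\end{gather*}
The last sum is finite, and $\CP Y_j-Y_jM_0=Y_0M_j-\Phi_j$. By \eqref{quasi}, \eqref{simil} holds with $M_h=\sum_{j\le N}h^{j\beta}M_j$ and $\kappa=(N+1)\beta$, for every $N$. By the Newton--Puiseux theorem, the monic polynomial $\det(\zeta-\sum_jy^jM_j)\in\C[[y]][\zeta]$ splits over $\C[[y^{1/p}]]$ for some $p$. The unordered roots of a monic polynomial are H\"older continuous in its coefficients. Since $N$ is arbitrary, $b)$ follows.

\section{The case of homogeneous potentials}

\subsection{Maximal accretivity and compactness}\label{smodel}

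We prove Proposition \ref{model}, dropping the index $c$. Note that $\im\CV\le0$ on $\Gamma$, by \eqref{type}. By density, we may take $\varphi=\chi(x/R)^2\overline u$ in \eqref{weak}. Letting $R\to\infty$ gives
\begin{equation}\label{accr2}
\|\nabla u\|^2\le\re\<\CP u,u\>.
\end{equation}
Let $\re z<0$ and $f\in L^2(\Gamma)$. The Lax--Milgram lemma solves $(-\Delta+i\one_{|x|<n}\CV-z)u_n=f$, with $u_n$ bounded in $H^1$. Any weak limit $u$ satisfies $(\CP-z)u=f$, and such a $u$ is unique by \eqref{accr2}. So $\CP$ is maximal accretive, and $u_n\rightharpoonup(\CP-z)^{-1}f$.

Let $\kappa=(\alpha-k)/(k+2)>0$. For $R$ large, use cells of size $r=C_1R^{-\kappa}$. On the cells which meet $\{|x|>R\}$, Lemma \ref{taylor} gives \eqref{good} with $h=1$, since $c_1r^k(R/2)^{\alpha-k}\ge r^{-2}$ for $C_1$ large. Hence, for all $\lambda\in\R$ and $u\in D(\CP)$,
\begin{equation}\label{tail}
\|u\|_{\{|x|>R\}}\le CR^{-\kappa}\big(\|\nabla u\|_{\{|x|>R/2\}}+\|(\CP-i\lambda)u\|_{\{|x|>R/2\}}\big).
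\end{equation}
With \eqref{accr2} and Rellich's theorem, this shows that the resolvent is compact. By \eqref{accr2}, an eigenfunction with purely imaginary eigenvalue is constant, hence zero.

If $|\lambda|\ge CR^\alpha$, the other cells satisfy \eqref{good} with $q=-\lambda$, and so $\|u\|\le CR^{-\kappa}(\|\nabla u\|+\|(\CP-i\lambda)u\|)$. For $R$ large, this excludes eigenvalues with imaginary part $\lambda$ and real part at most $M$. So there are finitely many eigenvalues in $\{\re z\le M\}$.

Finally, let $(\CP-z)u\in\CR$ and $m(R)=\|u\|_{\{|x|>R\}}$. Inserting in the proof of \eqref{accr2} a cutoff which vanishes for $|x|<R/4$, we get $\|\nabla u\|_{\{|x|>R/2\}}\le Cm(R/4)+\CO(R^{-\infty})$. Then \eqref{tail} gives $m(R)\le CR^{-\kappa}m(R/4)+\CO(R^{-\infty})$. By iteration, $u,\nabla u\in\CR$.

\subsection{A trace formula}

From now on, $\Gamma=\R^d$ and $\CV$ is real. Let $T_t=e^{-t\CP}$, and let $(\mu_j)$ be the eigenvalues of $\CP$. Let $b$ be the Brownian bridge on $[0,1]$ with covariance $2(\min(s,s')-ss')\,{\rm Id}$. We write $\|w\|$ for the sup norm of a path $w$, and recall that $\|b\|$ has Gaussian tails. The kernel of $T_t$ is given by the Feynman--Kac formula
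\begin{equation}\label{FK}
K_t(x,y)=\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{d/2}}\,\E\exp\Big(-it\int_0^1\CV\big((1-s)x+sy+\sqrt t\,b_s\big)ds\Big).
\end{equation}
Indeed, this is classical for the bounded potentials $\one_{|x|<n}\CV$ (see \cite{Si1}). The kernels converge dominatedly as $n\to\infty$, and the Laplace transform of the limit is identified by the weak convergence of the resolvents in Section \ref{smodel}.

\begin{lemma}\sl
The operator $T_t$ is of trace class for all $t>0$.
\end{lemma}

\begin{proof}
Let $u_0\in D(\CP)$, $u(s)=T_su_0$, and let $\theta\in C_0^\infty(]0,t[)$ be real with $\int\theta=1$. Then $(\partial_s+\CP)(\theta u)=\theta'u$. Apply \eqref{tail} to the Fourier transform in $s$ of $\theta u$. By Plancherel's theorem and $2\int_0^\infty\|\nabla u\|^2ds\le\|u_0\|^2$, we obtain
\[
\int\theta(s)^2\|u(s)\|^2_{\{|x|>R\}}ds\le C_tR^{-2\kappa}\|u_0\|^2 .
\]
Now write
\[
T_t=\int\theta(s)T_{t-s}\one_{|x|\le R}T_s\,ds+\int\theta(s)T_{t-s}\one_{|x|>R}T_s\,ds .
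\]
The first term has Hilbert--Schmidt norm $\CO(R^{d/2})$ by \eqref{FK}, and the second has norm $\CO(R^{-\kappa})$. So the $n$-th singular value of $T_t$ is $\CO(R^{d/2}n^{-1/2}+R^{-\kappa})$. Taking $R=n^{1/(2d)}$ shows that $T_t$ belongs to a Schatten class of integer index $p$ independent of $t$. Hence $T_t=T_{t/p}^p$ is of trace class.
\end{proof}

Since $K_t$ is continuous and $T_t=T_{t/2}^2$, we have $\tr T_t=\int K_t(x,x)dx$ and $\int|K_t(x,x)|dx\le\|T_{t/2}\|_{\rm HS}^2$. The last quantity is nonincreasing in $t$. Lidskii's theorem states that the trace of a trace class operator is the sum of its eigenvalues \cite{Si2}. The non-zero eigenvalues of $T_t$ are the $e^{-t\mu_j}$, because its finite dimensional Riesz subspaces are invariant under the semigroup. Set
\[
F(x,w)=\int_0^1\CV(x+w_s)ds ,
\]
which is homogeneous of degree $\alpha$ in $(x,w)$. Scaling $x$ by $\sqrt t$ and putting $g=t^{1/\beta}$, we obtain
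\begin{equation}\label{Z}
Z(g):=\int_{\R^d}\E\,e^{-igF(x,b)}dx=(4\pi)^{d/2}\sum_je^{-g^\beta\mu_j},\qquad g>0 .
\end{equation}
The function $Z$ is continuous, and $\int|\E\,e^{-igF(x,b)}|dx$ is locally bounded for $g>0$.

\subsection{Even potentials}

We prove Theorem \ref{exist} $i)$. The involution $\mathcal Ju(x)=u(-x)$ commutes with $T_t$. Lidskii's theorem, on even and on odd functions, gives $\tr(\mathcal JT_t)=\sum_j\pm e^{-t\mu_j}$, with signs independent of $t$. If the spectrum is finite, this tends to an integer as $t\to0$. On the other hand, \eqref{FK} gives
\[
\tr(\mathcal JT_t)=\int K_t(-x,x)dx=(4\pi)^{-d/2}\int e^{-|y|^2}\,\E\exp\Big(-it^{1/\beta}\int_0^1\CV\big((2s-1)y+b_s\big)ds\Big)dy .
\]
This tends to $2^{-d}$, which is not an integer.

\subsection{Sublevel sets}

Let $\rho$ be the positive measure on $\R$ defined by
\[
\rho(I)=\E\,\big|\{x\in\R^d;\ F(x,b)\in I\}\big| .
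\]
Its total mass is infinite. If $\rho$ is tempered, we insert $\chi(x/R)$ in this definition and let $R\to\infty$. This shows that $\widehat\rho=Z$ on $\R\setminus\{0\}$, where $Z(-g)=\overline{Z(g)}$.

\begin{lemma}\sl\label{crit}
If $\rho([-u,u])\le C(1+u^\theta)$ for some $\theta<1$ and all $u>0$, the spectrum of $\CP$ is infinite.
\end{lemma}

\begin{proof}
Suppose that it is finite or empty. By \eqref{Z}, $Z$ is bounded and integrable. Since $\widehat\rho-Z$ is supported at $0$, the measure $\rho$ has a density which is the sum of a polynomial and of the inverse Fourier transform of $Z$. The latter tends to $0$ at infinity. As $\rho\ge0$ and $\rho([-u,u])=o(u)$, the polynomial is zero. So $\widehat\rho=Z$, and $\int e^{-\eta u^2}d\rho(u)\le\sup|Z|$ for all $\eta>0$. This contradicts $\rho(\R)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} $ii)$]
Fix $\theta\in\,]d/\alpha,1[$. For $\eta>0$ small, the annulus $1\le|y|\le2$ is covered by finitely many balls such that, on the $\eta$-neighborhood of each, some directional derivative of $\CV$ is at least $\eta$. If $\|w\|\le\eta$, the same bound holds for $F(\cdot,w)$ on the ball. So $\{|F(\cdot,w)|\le u\}$ has measure at most $C\min(1,u)\le Cu^\theta$ in the annulus. By homogeneity, if $R\ge1+\|b\|/\eta$, the set $\{|F(\cdot,b)|\le u\}$ has measure at most $Cu^\theta R^{d-\alpha\theta}$ in $R\le|x|\le2R$. Summing over dyadic $R$ gives $\rho([-u,u])\le C\,\E(1+\|b\|)^d+Cu^\theta$, and Lemma \ref{crit} applies.
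\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
By Theorem \ref{exist} $i)$, we may assume that $\alpha\ge3$ is odd. The law of $b$ is invariant under rotations. In any orthonormal coordinates, let $m$ be the mean of the second component $b^{(2)}$ on $[0,1]$, and let $\varsigma=\|b^{(2)}-m\|_{L^2(0,1)}$. By Bessel's inequality, $\varsigma$ dominates the norm of a non-degenerate Gaussian vector of arbitrarily large dimension. So $\varsigma^{-1}$ has moments of all orders. For even $l\ge0$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int_0^1(x_2+b^{(2)}_s)^l\,ds\ge\big((x_2+m)^2+\varsigma^2\big)^{l/2}.
\end{equation}

Suppose first that $\CV=\ell_1^{\alpha-1}\ell_2$. After a rotation, $\CV=x_2^{\alpha-1}(ax_1+a'x_2)$, and $a\neq0$ by \eqref{noinv}. Then $F$ is affine in $x_1$, with slope $a\int(x_2+b_s^{(2)})^{\alpha-1}ds$. So $\rho$ is a constant multiple of the Lebesgue measure. By \eqref{jensen}, the constant is at most $C\,\E\,\varsigma^{2-\alpha}<\infty$. Thus $Z=0$ for $g>0$, and $\tr T_1^n=0$ for all $n\ge1$. The Fredholm determinant $\det(1-zT_1)$ is identically $1$, and the spectrum of $\CP$ is empty.

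Otherwise, each real linear factor of $\CV$ has multiplicity $j\le\alpha-2$. We estimate the area of $\{|F(\cdot,b)|\le u\}$ in the region $|x|\ge C(1+\|b\|)$, whose complement has finite expected area. Outside small conic neighborhoods of the lines where $\CV$ vanishes, $|F|\gtrsim|x|^\alpha$ and the area is $\CO(u^{2/\alpha})$.

Near such a line, choose coordinates with $\CV=x_2^jq(x)$ and $q(1,0)\neq0$. Then $\partial_2\CV=x_2^{j-1}\widetilde q(x)$ with $\widetilde q(1,0)\ne0$. In a thin cone around the line and for fixed $x_1$, both $q$ and $\widetilde q$ have constant sign and size $|x_1|^{\alpha-j}$. By \eqref{jensen},
\begin{align*}
|F|&\gtrsim|x_1|^{\alpha-j}\big((x_2+m)^2+\varsigma^2\big)^{j/2}&&\text{if $j$ is even,}\\
|\partial_2F|&\gtrsim|x_1|^{\alpha-j}\big((x_2+m)^2+\varsigma^2\big)^{(j-1)/2}&&\text{if $j$ is odd.}
\end{align*}
Let $A=u|x_1|^{j-\alpha}$. In both cases, the set of $x_2$ in the cone with $|F|\le u$ has length at most $C\min(A^{1/j},A\varsigma^{1-j})$. If $j\ge2$, this is at most
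\[
CA^{3/4}\varsigma^{1-3j/4}\le Cu^{3/4}|x_1|^{-3/2}\varsigma^{1-3j/4}.
\]
If $j=1$, the length is at most $C\min(|x_1|,A)\le Cu^{3/4}|x_1|^{1-3\alpha/4}$, and $1-3\alpha/4\le-5/4$. Integrating over $|x_1|\ge1$ and taking expectations gives $\rho([-u,u])\le C(1+u^{3/4})$. Lemma \ref{crit} applies.
\end{proof}

\subsection{Smooth non-degenerate potentials}

We finish the proof of Theorem \ref{exist}. Assume that $k=1$ and that $\CV$ is smooth outside $0$. The idea is to differentiate the trace many times with respect to the variance of the bridge. This removes its singular terms at $g=0$ and exposes a term in $g^2$ which has a sign.

For $g\in\R$ and $\tau>0$, set
\begin{equation}\label{WR}
W_R(g,\tau)=\int\chi\Big(\frac xR\Big)\E\,e^{-igF(x,\sqrt\tau b)}dx=\tau^{d/2}\int\chi\Big(\frac{\sqrt\tau x}R\Big)\E\,e^{-ig\tau^{\alpha/2}F(x,b)}dx .
\end{equation}
The second expression shows that $W_R$ is smooth. It also shows that $W_R\to\tau^{d/2}Z(g\tau^{\alpha/2})$ as $R\to\infty$, pointwise and locally boundedly for $g,\tau>0$. With $\psi(y)=\chi(y/2)-\chi(y)$ and $\Psi(\xi,w)=\int\psi(y)e^{-i\xi F(y,w)}dy$, we have
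\begin{equation}\label{dyad}
(W_{2R}-W_R)(g,\tau)=R^d\,\E\,\Psi\big(gR^\alpha,\sqrt\tau\,b/R\big).
\end{equation}
There is $\eta\in\,]0,1/2[$ such that $|\nabla_yF(y,w)|\ge\eta$ on the support of $\psi$ when $\|w\|\le\eta$. By non-stationary phase, for all $l,j,n$,
\begin{equation}\label{nsp}
\big|\partial_\xi^l\partial_\lambda^j\Psi(\xi,\lambda w)\big|\le C_{l,j,n}\|w\|^j\<\xi\>^{-n}\qquad\text{when }|\lambda|\,\|w\|\le\eta .
\end{equation}
The event $\mathcal A_R=\{\|b\|\le\eta R/2\}$ is invariant under $b\mapsto-b$, and its complement has probability $\CO(R^{-\infty})$.

\begin{proof}[Proof of Theorem \ref{exist} $iv)$]
By \eqref{nsp}, replacing $b$ by $0$ in \eqref{dyad} at $\tau=1$ produces an error $\CO(R^{d-1}\<gR^\alpha\>^{-n})+\CO(R^{-\infty})$. Summing over $R=2^j$ gives, as $g\to0$,
\[
Z(g)=a_0(\CV)g^{-d/\alpha}+\CO\big(g^{-(d-1)/\alpha}+|\log g|\big).
\]
If $a_0(\CV)\neq0$, then $Z$ is unbounded and the spectrum is infinite by \eqref{Z}.

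Now let $d=\alpha$. By $i)$, we may assume that $\alpha\ge3$ is odd. Then $\CV$ vanishes somewhere on the unit sphere, and $0$ is a regular value of its restriction to the sphere. So the image $\nu$ of the surface measure under $\CV$ has a smooth density near $0$, whose value $\nu_0$ at $0$ is positive. In polar coordinates,
\[
\re a_0(\CV)=\lim_{R\to\infty}\frac1{2\alpha}\int_\R\chi\big(|\xi|^{1/\alpha}/R\big)\widehat\nu(\xi)\,d\xi=\frac\pi\alpha\,\nu_0>0 .\qedhere
\]
\end{proof}

Fix an even integer $N$ with $2N>d+2\alpha$.

\begin{lemma}\sl\label{Hlem}
As $R=2^j\to\infty$, $\partial_\tau^NW_R$ converges to a function $H$, uniformly on $[-1,1]\times[1/2,2]$ together with its first two derivatives in $g$. Moreover, $H(0,1)=0$ and
\begin{equation}\label{b2}
\partial_g^2H(0,1)=-\big\|\Delta^{N/2}e^{\Delta/2}\CV\big\|^2\int_0^1\!\!\int_0^1\big(|s-s'|(1-|s-s'|)\big)^{\alpha+d/2}ds\,ds' .
\end{equation}
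\end{lemma}

\begin{proof}
We claim that, for $l\le2$ and on $[-1,1]\times[1/2,2]$,
\begin{equation}\label{sum}
\partial_g^l\partial_\tau^N(W_{2R}-W_R)=\CO(R^{d+l\alpha-2N}).
\end{equation}
Outside $\mathcal A_R$, we differentiate the second expression in \eqref{WR} path by path. The result is bounded by a power of $R+\|b\|$, and so contributes $\CO(R^{-\infty})$. Next, $f(\lambda)=\E[\one_{\mathcal A_R}\partial_\xi^l\Psi(\xi,\lambda b)]$ is even and smooth for $|\lambda|\le2/R$. By \eqref{nsp}, its derivatives are bounded uniformly in $\xi$ and $R$. For an even function, $f'(\lambda)/(2\lambda)=\frac12\int_0^1f''(s\lambda)ds$. Iterating this identity, we see that $f$ has bounded derivatives as a function of $\lambda^2=\tau/R^2$. With \eqref{dyad}, this proves \eqref{sum}, and the convergence follows. Since $W_R(0,\tau)$ does not depend on $\tau$, we have $H(0,1)=0$.

To prove \eqref{b2}, we write
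\[
\partial_g^2W_R(0,\tau)=-\iint\E f_R(\sqrt\tau b_s,\sqrt\tau b_{s'})\,ds\,ds',\qquad f_R(y,y')=\int\chi(x/R)\CV(x+y)\CV(x+y')dx .
\]
We have $(b_s,b_{s'})=\Sigma\mathbf n$ in law, where $\mathbf n$ is a standard Gaussian vector of $\R^{2d}$ and the matrix $\Sigma=\Sigma_{s,s'}$ is uniformly bounded. Differentiating the Gaussian density shows that, for any continuous $f$ of polynomial growth,
\[
\mathcal Lf:=\partial_\tau^N\,\E f(\sqrt\tau\,\Sigma\mathbf n)\big|_{\tau=1}=\E\big[Q(\mathbf n)f(\Sigma\mathbf n)\big],
\]
where $Q$ is a fixed polynomial. The functional $\mathcal L$ vanishes on polynomials of degree less than $2N$.

Let $\widetilde f_R(y,y')=\int\chi(x/R)\CV(x+y-y')\CV(x)dx$. Then $f_R-\widetilde f_R=R^{d+2\alpha}\Theta(y/R,y'/R)$ with
\[
\Theta(y,y')=\int\big(\chi(x-y')-\chi(x)\big)\CV(x+y-y')\CV(x)dx .
\]
For small $(y,y')$, the integrand is supported away from the singularities of $\CV$. So $\Theta$ is smooth near $0$, and it is $\CO(|(y,y')|^{2\alpha})$ at infinity. It therefore differs from its Taylor polynomial of degree $2N-1$ by $\CO(|(y,y')|^{2N})$ on all of $\R^{2d}$. Hence $\mathcal L(f_R-\widetilde f_R)=\CO(R^{d+2\alpha-2N})\to0$, uniformly in $s,s'$.

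The vector $b_s-b_{s'}$ has covariance $2v\,{\rm Id}$, where $v=|s-s'|(1-|s-s'|)$. For $v>0$, homogeneity gives
\[
\mathcal L\widetilde f_R=v^N\int\chi(x/R)\,\CV\,\Delta^Ne^{v\Delta}\CV\,dx=v^{\alpha+d/2}\int\chi(\sqrt v\,x/R)\,\CV\,\Delta^Ne^{\Delta}\CV\,dx .
\]
For $t>0$, we have $\partial^\gamma e^{t\Delta}\CV=\CO(\<x\>^{\alpha-|\gamma|})$. So $\CV\Delta^Ne^\Delta\CV=\CO(\<x\>^{2\alpha-2N})$ is integrable. Let $U=e^{\Delta/2}\CV$. By Fubini's theorem and integration by parts, the integral of this function is $\int U\Delta^NU=\|\Delta^{N/2}U\|^2$. Dominated convergence gives \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} $iii)$ and of its last assertion]
Suppose that $\CP$ has exactly $n<\infty$ eigenvalues. Then $Z$ is smooth for $g>0$. Passing to the limit in the sense of distributions in $\tau$, we find $H(g,\tau)=\partial_\tau^N(\tau^{d/2}Z(g\tau^{\alpha/2}))$ for $0<g\le1$. Write $(x)_N=x(x-1)\cdots(x-N+1)$. By \eqref{Z},
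\[
(4\pi)^{-d/2}H(g,1)=n\Big(\frac d2\Big)_N-g^\beta\Big(\frac{d+\sigma}2\Big)_N\sum_j\mu_j+\CO(g^{2\beta}).
\]
By Lemma \ref{Hlem}, the left hand side is $\CO(g)$. Since $\beta<1$, both displayed coefficients vanish. Since $0<\sigma<2$, the numbers $d/2$ and $(d+\sigma)/2$ are not both integers. So $n=0$ or $\sum_j\mu_j=0$. As $\re\mu_j>0$, we get $n=0$ in either case. This is the last assertion of the theorem.

It follows that $Z=0$, so $H(g,1)=0$ for $0<g\le1$ and $\partial_g^2H(0,1)=0$. By \eqref{b2}, $\Delta^{N/2}e^{\Delta/2}\CV=0$. The Fourier transform of $\CV$ is then supported at the origin, and $\CV$ is a polynomial. This proves $iii)$.
\end{proof}

\end{document}
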